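\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\VC{\operatorname{VC}}
\def\St{\operatorname{St}}
\def\cov{\operatorname{cov}}
\def\cF{\mathcal F}
\def\C{\mathbb C}
\def\U{\textnormal{U}}
\newcommand{\seq}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\smd}{\mathbin{\triangle}}
\newcommand{\bone}{\boldsymbol{1}}

\title{Eigenspaces and NIP arithmetic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the NIP arithmetic regularity lemma for finite groups, in the form given by Conant and Terry, using only the Sauer--Shelah Lemma and linear algebra. The indicator function of the set is projected onto the top eigenspaces of the operator that averages over its left stabilizer. These eigenspaces define a Bohr neighborhood, and both structure and regularity follow by rounding the projection. The argument needs no model theory and no form of Bogolyubov's Lemma, and all of its bounds are explicit. The rounding step also shortens Conant and Terry's derivation of the bounded tripling version from the Breuillard--Green--Tao theorem.
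\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
NIP arithmetic regularity concerns subsets of a finite group whose translates form a family of bounded VC-dimension. It says that such a set is close to a union of boundedly many translates of a Bohr neighborhood, and that it nearly fills or nearly misses most translates of that neighborhood. This was proved by Conant, Pillay, and Terry \cite{CPT}. Conant and Terry later found a second proof, which gives the following version. (All notation is defined in Section \ref{sec:pre}.)

\begin{theorem}[Conant, Terry {\cite[Theorem 4.1]{CT}}]\label{thm:CT}
Let $A$ be a nonempty subset of a finite group $G$, of density $\alpha=|A|/|G|$, and put $d=\max\{\VC^\ell_A(A),\VC^r_A(A)\}$. For each $\epsilon\in(0,1)$, some Bohr neighborhood $B\seq\St^r_\epsilon(A)$ of complexity $O_{d,\alpha,\epsilon}(1)$ has both of these properties:
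\begin{enumerate}[$(i)$]
\item \textnormal{(structure)} $|A\smd FB|<\epsilon|A|$ for some $F\seq A$ of size $O_{d,\alpha,\epsilon}(1)$.
\item \textnormal{(regularity)} $|Z^\ell_\epsilon(A,B)|\leq\epsilon|A|$.
\end{enumerate}
\end{theorem}

Results of this type go back to Terry and Wolf \cite{TW}, who sharpened Green's regularity lemma \cite{Green} for stable subsets of $\mathbb F_p^n$. Sets of bounded VC-dimension were treated by Alon, Fox, and Zhao \cite{AFZ} in abelian groups of bounded exponent, and by Sisask \cite{Sis} in all finite abelian groups, in both cases with good bounds. The two proofs for general finite groups give no bounds. The one in \cite{CPT} passes to an ultraproduct and uses generic compact domination. The one in \cite{CT} combines Haussler's Packing Lemma and two counting lemmas on stabilizers with a noncommutative Bogolyubov Lemma, whose proofs in \cite{Con,CHP,CPan} are model-theoretic.

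\subsection{Overview}
Our purpose is to give a short and elementary proof of Theorem \ref{thm:CT}. A piece of the argument also applies to the other main result of \cite{CT}.

\subsection*{Theorem \ref{thm:main}}
We prove Theorem \ref{thm:CT} with explicit bounds, assuming only that $\VC^\ell_A(A)$ is bounded. For fixed $d$, the dimension and inverse radius of $B$ are polynomial in $1/(\alpha\epsilon)$. The remaining parameters are exponential in such a polynomial, and an exponential dependence on $1/\alpha$ cannot be avoided (Remark \ref{rem:sharp}). Apart from linear algebra, the only result quoted in the proof is the Sauer--Shelah Lemma. As far as we know, this is the first effective proof for arbitrary finite groups, a goal set out in \cite[Section 1.2]{CT}.

\subsection*{Theorem \ref{thm:trip}}
As a supplement, we reprove \cite[Theorem 5.5]{CT}, which concerns sets of bounded tripling in arbitrary groups and is a quantitative form of a theorem of Conant and Pillay \cite{CPvc}. The bound on the rank and step improves from quadratic to linear in the VC-dimension. As in \cite{CT}, this part relies on the Breuillard--Green--Tao theorem \cite{BGT}, and we simplify only the deduction from it.

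\subsection{Methods}
The proof in \cite{CT} first places a Bohr neighborhood inside a right stabilizer of $A$, and then shows that subsets of a sufficiently fine stabilizer can be used to approximate $A$. We instead construct the neighborhood and the approximation together. There are three steps.

First, the left stabilizer $S$ of $A$ is large. This observation comes from \cite{AFZ} and is also the starting point of \cite{CT}. We prove it by Dudley's sampling argument \cite{Dud}. The possibility of replacing Haussler's result by the Sauer--Shelah Lemma is noted in \cite[Remark 2.6]{CT}.

Second, let $T$ be the average of the left translations by elements of $S$, and let $V$ be the sum of its eigenspaces with eigenvalue at least $1/2$. The dimension of $V$ is bounded because $S$ is large. The projection $h$ of $\bone_A$ to $V$ is close to $\bone_A$ because $T$ almost fixes $\bone_A$. Finally, $T$ commutes with right translations, so $V$ is a unitary representation of $G$. The function $h$ is nearly constant on \emph{every} translate of a small Bohr neighborhood $B$ defined by this representation.

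Third, discard the few points at which $h$ is far from $\bone_A$. What remains of each translate of $B$ lies inside $A$ or outside $A$, and each conclusion of Theorem \ref{thm:CT} follows in a line or two.

Obtaining representations from eigenspaces of a convolution operator is the idea behind the Peter--Weyl Theorem. It has been used in combinatorics by Gowers \cite{Gow}, Sanders \cite{San}, and Szegedy \cite{Sze}, among others, and in abelian groups it amounts to Bogolyubov's use of large Fourier coefficients. The closest precedent for our plan is Sisask's abelian argument \cite{Sis}, which deduces regularity from the uniform continuity of a smoothing of $\bone_A$. The pairing of averages on the left with translations on the right also occurs in \cite[Lemma 3.5]{CT}.

\subsection*{Outline}
Section \ref{sec:pre} fixes notation and proves two standard facts, on stabilizers and on Bohr neighborhoods. Section \ref{sec:lemmas} carries out the projection and the rounding, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:CT}. Section \ref{sec:trip}, on bounded tripling, is not used elsewhere.

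\section{Preliminaries}\label{sec:pre}

\subsection{Notation and basic definitions}
Our definitions agree with those of \cite{CT}. A subset of a group $G$ is \textbf{symmetric} if it contains the identity and is closed under inverses. The notation $\cov(X:B)\leq N$ says that there is a set $F$ with $|F|\leq N$ and $F\seq X\seq FB$. For finite $A,B\seq G$ and $\epsilon>0$, put
\begin{align*}
\St^\ell_\epsilon(A)&=\{x\in G:|xA\smd A|\leq\epsilon|A|\},\\
\St^r_\epsilon(A)&=\{x\in G:|Ax\smd A|\leq\epsilon|A|\},\\
Z^\ell_\epsilon(A,B)&=\{g\in G:|gB\cap A|\geq\epsilon|B|\text{ and }|gB\setminus A|\geq\epsilon|B|\}.
\end{align*}
The first two sets are the left and right \textbf{stabilizers} of $A$, and both are symmetric. When $G$ is finite, $\C^G$ has the inner product $\langle u,v\rangle=\sum_g u(g)\overline{v(g)}$ and the associated norm $\|\cdot\|_2$. For matrices, $\|\cdot\|$ is the operator norm.

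\subsection{VC-dimension in groups}
The \textbf{traces} of a family of sets $\cF$ on a set $Y$ are the sets $X\cap Y$ with $X\in\cF$. The \textbf{VC-dimension} of $\cF$ is the supremum of the sizes of finite sets $Y$ on which $\cF$ has $2^{|Y|}$ traces. For $A,W\seq G$, we write $\VC^\ell_W(A)$ and $\VC^r_W(A)$ for the VC-dimensions of $\{wA:w\in W\}$ and $\{Aw:w\in W\}$.

\begin{fact}[Sauer--Shelah Lemma \cite{Sau,She}]\label{fact:SS}
A family of VC-dimension at most $d$ has at most $(t+1)^d$ traces on any set of size at most $t$.
\end{fact}

\begin{lemma}\label{lem:stab}
Let $A$ be a subset of density $\alpha>0$ in a finite group $G$, and suppose $\VC^\ell_A(A)\leq d$ with $d\geq1$. Then for all $\eta\in(0,1)$,
\[
|\St^\ell_\eta(A)|\geq\Big(\frac{\alpha\eta}{4d}\Big)^{2d}|A|.
\]
\end{lemma}
\begin{proof}
Write $S=\St^\ell_\eta(A)$, $\gamma=\alpha\eta$, and $t=\lceil(2d/\gamma)^2\rceil$. Choose $a,b\in A$ and $g_1,\dots,g_t\in G$ uniformly and independently. Let $p$ be the probability that $aA$ and $bA$ have the same trace on $\{g_1,\dots,g_t\}$.

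For fixed $g_1,\dots,g_t$ there are at most $(t+1)^d$ traces, so $p\geq(t+1)^{-d}$ by Cauchy--Schwarz. On the other hand, $a\inv b\in S$ with probability at most $|S|/|A|$, and otherwise $|aA\smd bA|>\gamma|G|$. Therefore
\[
(t+1)^{-d}\leq p\leq|S|/|A|+e^{-\gamma t}.
\]
Since $e^{\gamma t}\geq e^{2d\sqrt t}\geq(2t+2)^d\geq2(t+1)^d$, we obtain $|S|/|A|\geq(2t+2)^{-d}$. Finally, $2t+2\leq(4d/\gamma)^2$.
\end{proof}

\subsection{Bohr neighborhoods}

\begin{definition}\label{def:Bohr}
Let $\tau\colon G\to\U(m)$ be a homomorphism to a unitary group, and let $K$ be a normal subgroup of index $n$ in $\tau(G)$ that consists of diagonal matrices. For $\delta\in(0,1)$, the set
\[
\{x\in G:\tau(x)\in K\text{ and }\|\tau(x)-I\|<\delta\}
\]
is a \textbf{$(\delta,m,n)$-Bohr neighborhood}. It has \textbf{complexity} $c$ if $\delta\inv,m,n\leq c$.
\end{definition}

In a finite group, the subgroup $K$ comes for free. This is Jordan's Theorem, and for completeness we include the classical argument of Bieberbach and Frobenius \cite{Fro}. For related statements about Bohr neighborhoods, see \cite[Section 5]{CHP} and \cite[Proposition 4.4]{CPan}.

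\begin{lemma}\label{lem:Bohr}
Let $G$ be finite, let $\tau\colon G\to\U(m)$ be a homomorphism, and let $0<\delta\leq1/2$. Put $B=\{x\in G:\|\tau(x)-I\|<\delta\}$ and $N=(3/\delta)^{2m^2}$.
\begin{enumerate}[$(a)$]
\item $\cov(X:B)\leq N$ for every $X\seq G$.
\item $B$ is a $(\delta,m,n)$-Bohr neighborhood for some $n\leq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator norm is unchanged by multiplication by unitary matrices. In particular, $B$ is symmetric and invariant under conjugation.

Part $(a)$. Take a maximal $F\seq X$ such that $\|\tau(x)-\tau(y)\|\geq\delta$ for all distinct $x,y\in F$. Then $X\seq FB$. In the $2m^2$-dimensional real space of complex $m\times m$ matrices, the open balls of radius $\delta/2$ around the points of $\tau(F)$ are disjoint and lie in a ball of radius $1+\delta/2$. Comparing volumes gives $|F|\leq(1+2/\delta)^{2m^2}\leq N$.

Part $(b)$. We claim that the elements of $\tau(B)$ commute. If not, choose $a,b\in\tau(B)$ with $ab\neq ba$ and $\|b-I\|$ minimal. The element $c=a\inv b\inv ab$ of $\tau(G)$ satisfies
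\[
\|c-I\|=\|(a-I)(b-I)-(b-I)(a-I)\|\leq2\|a-I\|\|b-I\|<\|b-I\|.
\]
By minimality, $a$ commutes with $c$, and hence with $ac=b\inv ab$. The distinct unitary matrices $a$ and $b\inv ab$ are thus simultaneously diagonalizable, so some unit vector $v$ is an eigenvector of both, with different eigenvalues. Then $v$ and $bv$ lie in different eigenspaces of $a$, so they are orthogonal. This gives $\|b-I\|\geq\sqrt2$, a contradiction.

It follows that $\tau(B)$ generates an abelian normal subgroup $K$ of $\tau(G)$. Its index is at most $N$, by $(a)$ with $X=G$. A unitary change of basis makes $K$ diagonal and does not alter $B$.
\end{proof}

\section{Main lemmas}\label{sec:lemmas}

Neither lemma of this section involves VC-dimension. The first approximates a set with a large left stabilizer by a function that is Lipschitz with respect to a representation of small dimension.

\begin{lemma}[projection]\label{lem:proj}
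Let $A$ be a subset of a finite group $G$, and let $S=\St^\ell_\eta(A)$ for some $\eta>0$. There are a homomorphism $\tau\colon G\to\U(m)$, with $1\leq m\leq4|G|/|S|$, and a function $h\colon G\to\C$ such that:
\begin{enumerate}[$(a)$]
\item $\|\bone_A-h\|_2^2\leq\eta|A|$.
\item $|h(gx)-h(g)|\leq\sqrt m\,\|\tau(x)-I\|$ for all $g,x\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define operators $T$ and $\rho(x)$ on $\C^G$ by
\[
(Tv)(g)=\frac1{|S|}\sum_{s\in S}v(sg)\qquad\text{and}\qquad(\rho(x)v)(g)=v(gx).
\]
Then $\rho$ is a unitary representation of $G$ that commutes with $T$. As $S$ is symmetric, $T$ is self-adjoint, and as it is an average of isometries, its eigenvalues lie in $[-1,1]$. Let $V$ be the sum of the eigenspaces with eigenvalue at least $1/2$, and put $m=\dim V$. Constant functions lie in $V$, so $m\geq1$. Each row of the matrix of $T$ has $|S|$ nonzero entries, all equal to $1/|S|$, so
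\[
m/4\leq\operatorname{tr}(T^2)=|G|/|S|.
\]
The space $V$ is $\rho$-invariant. Let $\tau(x)$ be the matrix of $\rho(x)|_V$ in a fixed orthonormal basis, let $\Pi$ be the orthogonal projection onto $V$, and put $h=\Pi\bone_A$.

Part $(a)$. The eigenvalues of $I-T$ are nonnegative, and on $V^\perp$ they exceed $1/2$. Hence
\[
\frac12\|\bone_A-h\|_2^2\leq\langle(I-T)\bone_A,\bone_A\rangle=\frac1{|S|}\sum_{s\in S}\frac{|sA\smd A|}{2}\leq\frac{\eta|A|}{2}.
\]

Part $(b)$. The projection $\Pi$ commutes with $\rho(G)$, which permutes the standard basis $(e_g)_{g\in G}$ transitively. So $\|\Pi e_g\|_2^2=\langle\Pi e_g,e_g\rangle$ does not depend on $g$, and therefore equals $\operatorname{tr}(\Pi)/|G|=m/|G|$. Since $\rho(x)h-h\in V$,
\[
|h(gx)-h(g)|=|\langle\rho(x)h-h,\Pi e_g\rangle|\leq\|\tau(x)-I\|\,\|h\|_2\sqrt{m/|G|}.
\]
It remains to note that $\|h\|_2\leq\|\bone_A\|_2\leq\sqrt{|G|}$.
\end{proof}

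The second lemma takes the place of \cite[Lemmas 3.3 and 3.5]{CT}.

\begin{lemma}[rounding]\label{lem:round}
Let $A$ and $B$ be nonempty finite subsets of a group $G$, with $B$ symmetric, and let $\epsilon\in(0,1)$. Suppose that $h\colon G\to\C$ satisfies $|h(gx)-h(g)|\leq1/4$ for all $g\in G$ and $x\in B$, and that
\[
E=\{g\in G:|\bone_A(g)-h(g)|\geq1/4\}
\]
has at most $\epsilon^2|A|/2$ elements. Then:
\begin{enumerate}[$(a)$]
\item $B\seq\St^r_\epsilon(A)$.
\item $|A\smd FB|<\epsilon|A|$ whenever $F\seq A\setminus E\seq FB$.
\item $|Z^\ell_\epsilon(A,B)|\leq\epsilon|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y,z\in gB\setminus E$, then $|h(y)-h(z)|\leq1/2$, so $|\bone_A(y)-\bone_A(z)|<1$. Thus
\begin{equation}
\text{each set $gB\setminus E$ is contained in $A$ or disjoint from $A$.}\tag{$\dagger$}
\end{equation}

Part $(a)$. If $x\in B$ and $g\in Ax\smd A$, then exactly one of the points $g,gx\inv\in gB$ lies in $A$. By $(\dagger)$, one of them lies in $E$. So $|Ax\smd A|\leq2|E|$.

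Part $(b)$. For $a\in F$, the set $aB\setminus E$ contains $a$, so it lies in $A$ by $(\dagger)$. Hence $A\setminus E\seq FB\seq A\cup E$, that is, $A\smd FB\seq E$.

Part $(c)$. If $g\in Z^\ell_\epsilon(A,B)$, then $|gB\cap E|\geq\epsilon|B|$ by $(\dagger)$. Since $\sum_{g\in G}|gB\cap E|=|B||E|$, there are at most $|E|/\epsilon$ such $g$.
\end{proof}

\section{An effective proof of Theorem \ref{thm:CT}}\label{sec:main}

Theorem \ref{thm:CT} follows from the next statement, applied with $\max\{d,1\}$ in place of $d$.

\begin{theorem}\label{thm:main}
Let $A$ be a subset of density $\alpha>0$ in a finite group $G$, and suppose $\VC^\ell_A(A)\leq d$ with $d\geq1$. For each $\epsilon\in(0,1)$, there is a $(\delta,m,n)$-Bohr neighborhood $B\seq\St^r_\epsilon(A)$ with
\[
m\leq\Big(\frac{128d}{\alpha\epsilon^2}\Big)^{2d+1},\qquad\delta=\frac1{4\sqrt m},\qquad n\leq(144m)^{m^2},
\]
which has both of these properties:
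\begin{enumerate}[$(i)$]
\item \textnormal{(structure)} $|A\smd FB|<\epsilon|A|$ for some $F\seq A$ with $|F|\leq(144m)^{m^2}$.
\item \textnormal{(regularity)} $|Z^\ell_\epsilon(A,B)|\leq\epsilon|A|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:proj} with $\eta=\epsilon^2/32$ to obtain $\tau\colon G\to\U(m)$ and $h$. By Lemma \ref{lem:stab}, $m\leq4\alpha\inv(4d/(\alpha\eta))^{2d}$, which gives the stated bound on $m$. Put $\delta=1/(4\sqrt m)$ and $B=\{x\in G:\|\tau(x)-I\|<\delta\}$. By Lemma \ref{lem:Bohr}$(b)$, this is a $(\delta,m,n)$-Bohr neighborhood with $n\leq N=(144m)^{m^2}$.

Let $E$ be the set where $|\bone_A-h|\geq1/4$. Lemma \ref{lem:proj} gives $|E|\leq16\eta|A|=\epsilon^2|A|/2$, and $|h(gx)-h(g)|\leq1/4$ for all $g\in G$ and $x\in B$. Lemma \ref{lem:Bohr}$(a)$ gives a set $F$ with $|F|\leq N$ and $F\seq A\setminus E\seq FB$. Now apply Lemma \ref{lem:round}.
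\end{proof}

We close the section by relating this statement to \cite{CPT} and \cite{CT}.

\begin{remark}
The original lemma, as stated in \cite[Theorem 1.1]{CT}, assumes $\VC^\ell_G(A)<d$, allows $|A\smd FB|$ and $|Z^\ell_\epsilon(A,B)|$ to be measured against $\epsilon|G|$, and has bounds independent of $\alpha$. If $\alpha<\epsilon$, it holds with $B=G$ and $F=\emptyset$. Otherwise Theorem \ref{thm:main} proves it with $m\leq(128d/\epsilon^3)^{2d+1}$. The normal subgroup in that statement is $\tau\inv(K)$, with $K$ as in Definition \ref{def:Bohr}. Like \cite{CT}, we do not recover the further features of \cite{CPT} concerning definability and functional control of the error (see \cite[Remark 4.3]{CT}).
\end{remark}

\begin{remark}
Since $gB=Bg$ for all $g$, statement $(\dagger)$ also gives $xA\smd A\seq E\cup xE$ for $x\in B$. So our neighborhood lies in $\St^\ell_\epsilon(A)$ as well, which recovers \cite[Remark 4.4]{CT}. With this addition, the conclusion of Theorem \ref{thm:main} is unchanged on passing to the opposite group (replace $\tau(x)$ by $\tau(x)\inv$). Consequently, the maximum defining $d$ in Theorem \ref{thm:CT} can be replaced by a minimum.
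\end{remark}

\begin{remark}\label{rem:sharp}
The bounds on $n$ and $|F|$ cannot be subexponential in $1/\alpha$. Let $G$ be the alternating group of degree $q\geq5$, and let $A$ be the stabilizer of a point. Then $\alpha=1/q$, $\VC^\ell_A(A)=\VC^r_A(A)=0$, and $\St^r_\epsilon(A)=A$ for $\epsilon\in(0,1)$. A Bohr neighborhood inside $A$ is invariant under conjugation, and hence trivial. Thus $\tau$ is injective, and $K$ is trivial because $G$ is nonabelian and simple. So $n=q!/2$, and $(i)$ forces $|F|>(1-\epsilon)(q-1)!/2$.
\end{remark}

\section{NIP sets of bounded tripling}\label{sec:trip}

Lemma \ref{lem:round} does not require $G$ to be finite, and we now use it to reprove \cite[Theorem 5.5]{CT}. We quote the same two substantial results as that paper does.

\begin{fact}[Haussler \cite{Hau}]\label{fact:Hau}
Let $\cF$ be a family of subsets of a finite set $Y$, of VC-dimension at most $d$, and let $\gamma\in(0,1)$. If any two distinct members of $\cF$ differ in more than $\gamma|Y|$ points, then $|\cF|\leq(30/\gamma)^d$.
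\end{fact}

Coset nilprogressions, and their rank, step, and normal form, are defined in \cite[Section 2]{BGT}. They are finite symmetric sets, and they include finite subgroups as the case of rank $0$. The next fact combines \cite[Theorem 2.12 and Lemma C.1]{BGT} with \cite[Corollary 3.10]{Tao}; compare \cite[Section 2.5]{CT}.

\begin{fact}[Breuillard, Green, Tao]\label{fact:BGT}
For each $L\geq1$ there is a positive integer $n(L)$ with the following property. If $R$ is a finite symmetric subset of a group and $|R^3|\leq L|R|$, then $R^{n(L)}$ contains a coset nilprogression $P$ of rank and step $O(\log2L)$, in $O_L(1)$-normal form, and there is a symmetric set $Q$ with $Q^2\seq P$ and $|R|\leq O_L(|Q|)$.
\end{fact}

\begin{theorem}\label{thm:trip}
Let $A$ be a nonempty finite subset of a group $G$. Suppose that either
\begin{enumerate}[$(1)$]
\item $W=A$ and $k=|A^3|/|A|$, or
\item $W=A\inv$ and $k=\max\{|AA\inv|,|A\inv A|\}/|A|$.
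\end{enumerate}
Put $d_\ell=\VC^\ell_W(A)$ and $d_r=\VC^r_W(A)$, and let $\epsilon\in(0,1)$. There are an integer $N\leq O_{d_r}((2k/\epsilon)^{O(d_\ell d_r)})$ and a coset nilprogression $P$ of rank and step $O(d_r)$, in $O_{d_r}(1)$-normal form, such that:
\begin{enumerate}[$(i)$]
\item $P\seq\St^r_\epsilon(A)$ and $\cov(A:P)\leq N$.
\item $|A\smd FP|<\epsilon|A|$ for some $F\seq A$ of size at most $N$.
\item $|Z^\ell_\epsilon(A,P)|\leq\epsilon|A|$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $d_\ell=0$, then the subgroup $\{x:xA=A\}$ contains $W\inv W$ and so has at least $|A|$ elements. Hence $A$ is a coset. The same holds if $d_r=0$. In these cases we take $P=A\inv A$ and $N=1$. So assume $d_\ell,d_r\geq1$.

Write $d=d_r$ and $S_t=\St^r_t(A)$. The triangle inequality gives $S_sS_t\seq S_{s+t}$. Each $x\in S_1$ satisfies $|Ax\cap A|\geq|A|/2$, while $\sum_x|Ax\cap A|=|A|^2$. So $S_1\seq A\inv A$ and $|S_1|\leq2|A|$. In the same way, $\St^\ell_1(A)$ is finite.

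For $t\in(0,1)$, take a maximal $W_t\seq W$ such that the sets $Aw$, for $w\in W_t$, pairwise differ in more than $t|A|$ points. Since $|AW|\leq k|A|$, Fact \ref{fact:Hau} and maximality give
\begin{equation}
|W_t|\leq(30k/t)^d\qquad\text{and}\qquad W\inv\seq W_t\inv S_t.\tag{$*$}
\end{equation}
Thus $|S_t|\geq(30k/t)^{-d}|A|$. Symmetrically, $|\St^\ell_t(A)|\geq(30k/t)^{-d_\ell}|A|$.

\medskip\noindent\emph{The function.} Put $\eta=\epsilon^2/8$, $X=\St^\ell_\eta(A)$, and $h(g)=|Xg\cap A|/|X|$. Since $h(g)$ is the average of $\bone_A(sg)$ over $s\in X$, we have $\sum_g|\bone_A(g)-h(g)|\leq\eta|A|$. So the set $E$ where $|\bone_A-h|\geq1/4$ has size at most $\epsilon^2|A|/2$. Put $\theta=\frac14(30k/\eta)^{-d_\ell}$. For $g\in G$ and $x\in S_\theta$,
\[
|h(gx)-h(g)|\leq|Ax\inv\smd A|/|X|\leq1/4.
\]
Hence Lemma \ref{lem:round} applies to every symmetric subset of $S_\theta$.

\medskip\noindent\emph{The progression.} We find a scale of bounded tripling by a variant of the pigeonhole argument in \cite{AFZ} and \cite[Lemma 5.1]{CT}. Let $n=n(9^d)$ and $c=(30kn/\theta)^{-d}$. For $j\geq0$, put $R_j=S_{\theta/(3^jn)}$, so that $|R_j|\geq3^{-dj}c|A|$. These sets are finite and nonempty, so there is a least $j$ with $|R_j|\leq9^d|R_{j+1}|$. For this $j$,
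\[
3^{dj}c|A|\leq9^{dj}|R_j|\leq|R_0|\leq2|A|,
\]
and therefore $|R_{j+1}|\geq3^{-d}c^2|A|/2$. Since $R_{j+1}^3\seq R_j$, Fact \ref{fact:BGT} applies to $R_{j+1}$ with $L=9^d$. It gives a coset nilprogression $P\seq R_{j+1}^n\seq S_\theta$ of the required kind, and a symmetric set $Q$ with $Q^2\seq P$ and $|A|\leq O_d(c^{-2}|Q|)$.

\medskip\noindent\emph{The covering.} Note that $Q\seq S_{1/2}$. In case $(1)$, two uses of Ruzsa's triangle inequality $|U||YZ|\leq|YU\inv||UZ|$ (see \cite[Lemma 3.2]{Tao}) give
\[
|AQ|\leq|AA\inv A|\leq k|A\inv A\inv A|\leq k^3|A|.
\]
In case $(2)$, $(*)$ gives $AQ\seq W_{1/2}\inv S_1$, so $|AQ|\leq2(60k)^d|A|$. Either way, $N=\lfloor|AQ|/|Q|\rfloor$ is at most $O_d(k^{3d}c^{-2})$, which is a bound of the stated form. Given $Y\seq A$, a maximal $F\seq Y$ for which the sets $aQ$ ($a\in F$) are disjoint satisfies $|F|\leq N$ and $Y\seq FQ^2\seq FP$. Take $Y=A$ and $Y=A\setminus E$, and apply Lemma \ref{lem:round} with $B=P$.
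\end{proof}

\end{document}
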